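\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Eh}{\widehat{\Ecal}}
\newcommand{\Bh}{\widehat{\Bcal}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\cosk}{cosk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
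\newtheorem{fact}[thm]{Fact}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}

\title{Resolving $\infty$-Toposes by Toposes of Monoid Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that continuous actions of topological monoids on sets classify principal bundles in all degrees. For every topological monoid $T$ there is a zero-dimensional monoid $M$ such that, over every Grothendieck topos $\Ecal$, the $\infty$-category of principal $T$-bundles is a localization of the ordinary category of geometric morphisms $\Ecal\to\Cont(M)$. The proof rests on a general theorem: every hypercomplete $\infty$-topos is resolved in this sense by an ordinary topos. We deduce that every connected, locally path-connected topos, such as the \'etale topos of a connected Noetherian scheme, admits a weak homotopy equivalence to some $\Cont(M)$ whose direct image is exact.
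\end{abstract}

\section*{Introduction}

The topos of actions of a discrete group $H$ classifies $H$-torsors, so that geometric morphisms into it compute $H^1(-,H)$. In \cite{Rog}, Rogers studies the toposes $\Cont(M)$ of continuous actions of a topological monoid $M$ on sets, and bases on them a `semi-Galois theory' extending the topological Galois theory of Caramello \cite{Car}. How much are these toposes able to classify?

At first sight, rather little. A connected monoid such as $U(n)$ acts trivially on every set, so $\Cont(M)$ forgets the homotopy type of $M$. For this reason \cite[\S7.3.4]{Rog} proposes passing to actions on more general spaces. We shall see that there is no need to leave sets, provided that we are willing to change the monoid.

Say that an ordinary topos $\Bcal$ \emph{resolves} an $\infty$-topos $\Ycal$ if it maps to $\Ycal$ without changing cohomology, in such a way that for every topos $\Ecal$ the $\infty$-category of geometric morphisms $\Ecal\to\Ycal$ is obtained from the ordinary category $\Geom(\Ecal,\Bcal)$ by inverting morphisms. We prove three results.
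\begin{itemize}
\item \emph{Every hypercomplete $\infty$-topos has a resolution} (Theorem \ref{thm:resolution}). Thus the points of such an $\infty$-topos are presented, in all toposes at once, by the models of one ordinary geometric theory.
\item \emph{For every topological monoid $T$, the $\infty$-topos of $T$-spaces is resolved by some $\Cont(M)$} (Theorem \ref{thm:bundles}). In particular, for every connected space $X$ there is an $M$ such that the nerve of $\Geom(\Ecal,\Cont(M))$ is the nonabelian cohomology space $\Gamma(\Ecal,X)$ for all $\Ecal$. If $X$ is countable, $M$ can be taken to be Polish.
\item \emph{Every connected, locally path-connected topos $\Ecal$ admits a weak homotopy equivalence $f:\Ecal\to\Cont(M)$ such that $H^*(\Ecal,A)\cong H^*(\Cont(M),f_*A)$ for all abelian sheaves $A$} (Theorem \ref{thm:fundamental}).
\end{itemize}
Groups cannot replace monoids in either of the last two statements (Example \ref{xmpl:groups}).

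These results have several predecessors. McDuff \cite{McD} realized every connected space as the classifying space of a discrete monoid; see \cite{CC} for a recent variant. Moerdijk \cite{Moe} showed that the topos of actions of such a monoid represents the corresponding cohomology on CW complexes. For arbitrary toposes, Joyal and Wraith \cite{JW} constructed Eilenberg--Mac\,Lane toposes $K(A,n)$ with $\pi_0\Geom(\Ecal,K(A,n))\cong H^n(\Ecal,A)$. Beke \cite{Bek} and Jardine \cite{Coc} described nonabelian cohomology by the components of categories of torsors or cocycles. The idea of representing a class by a strict simplicial object comes from these works. What we add is that the target may be any hypercomplete $\infty$-topos, that the whole $\infty$-category of morphisms is recovered, and that in the cases above the representing topos comes from a single monoid. The first result is an analogue for toposes of the fact that every $\infty$-category is a localization of a category \cite{BK}. The third is a counterpart to the theorem of Joyal and Moerdijk \cite{JM} that every topos has an acyclic cover by a locale, with monoids in place of locales and with the morphism reversed.

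\subsection*{Overview}

Section \ref{sec:bg} fixes conventions and introduces the cell complexes from which our sites are built. In Section \ref{sec:res} we construct resolutions. In Section \ref{sec:monoid} we give conditions on a point of $\Ycal$ under which the resolving topos is a topos of monoid actions, and apply them to principal bundles. In Section \ref{sec:topos} we attach an $\infty$-topos of iterated coverings to a topos and show that it meets the same conditions.

\section{Background}
\label{sec:bg}

\subsection{Toposes and $\infty$-toposes}

By a topos we mean a Grothendieck topos. Morphisms in $\Geom(-,-)$ are transformations of inverse image functors. Monoids act on the left; passing to opposite monoids recovers the convention of \cite{Rog}. An $M$-set is continuous when its orbit maps are locally constant, and the continuous $M$-sets form a topos $\Cont(M)$ \cite[\S5.1]{Rog}. A topological monoid is \textbf{complete} if it is the limit of its quotients by open left congruences \cite[\S5.3]{Rog}.

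For $\infty$-toposes we follow \cite{HTT}, and we write $\Scal$ for the $\infty$-topos of spaces. Effective epimorphisms are called \textbf{covers}, and a family \textbf{covers} an object if the induced map from its coproduct is a cover. We write $K_\Ycal$ for the constant object of $\Ycal$ on a space $K$, and put $\Gamma(\Ycal,y)=\Map(1,y)$ and $\Gamma(\Ycal,K)=\Gamma(\Ycal,K_\Ycal)$.

The simplicial objects of a topos $\Ecal$ carry Joyal's model structure. It presents a hypercomplete $\infty$-topos $\Eh$, whose $0$-truncated objects form $\Ecal$. If $\Ecal=\Sh(\Ccal,J)$, then $\Eh$ consists of the hypersheaves on $(\Ccal,J)$ \cite[6.5.2.14]{HTT}. Fibrations are local fibrations, and pullbacks along local fibrations are homotopy pullbacks \cite[Chapters 4 and 5]{Jar}. We abbreviate $\Gamma(\Eh,K)$ to $\Gamma(\Ecal,K)$. A geometric morphism is a \textbf{weak homotopy equivalence} if it induces an equivalence on $\Gamma(-,K)$ for every truncated space $K$. This means that it induces an equivalence of protruncated shapes, that is, of Artin--Mazur homotopy types \cite{Hoy}.

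\begin{fact}
\label{fact:basic}
Let $\Ycal$ be a hypercomplete $\infty$-topos.
\begin{enumerate}
\item[(a)] If $(\Ccal,J)$ is a small $\infty$-site with finite limits, then geometric morphisms from $\Ycal$ to the hypersheaves on $(\Ccal,J)$ are equivalent to left exact functors $\Ccal\to\Ycal$ preserving covering families \cite[6.2.3.20, 6.5.2.13]{HTT}.
\item[(b)] A morphism of $\Ycal$ is an equivalence if it and all of its iterated diagonals are covers \cite[6.5.1.18]{HTT}.
\end{enumerate}
\end{fact}

\subsection{Complexes}

The following indexing categories are, up to variance, Makkai's signatures for dependent sorts \cite{Mak}.

\begin{dfn}
A \textbf{signature} is a small category $\Ical$ whose objects have degrees in $\mathbb N$, such that non-identity morphisms raise degree and each object is the codomain of only finitely many morphisms. A \textbf{complex} is a presheaf of sets on $\Ical$, and its elements are its \textbf{cells}. We write $[i]$ for the complex represented by $i$, and $\partial[i]$ for $[i]$ with its identity cell removed.
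\end{dfn}

Every complex is the directed union of its finite subcomplexes. Every monomorphism of complexes is obtained by attaching cells in order of degree, each attachment being a pushout of some $\partial[i]\to[i]$. We write $\Ccal$ for a skeleton of the category of finite complexes. It is the free completion of $\Ical$ under finite colimits.

Given a diagram $F:\Ical\op\to\Ycal$ in an $\infty$-topos and a complex $X$, let $F(X)$ be the limit of the $F(i)$ over the category of cells of $X$. This is the right Kan extension of $F$. It satisfies $F(\emptyset)=1$, and it carries pushouts along monomorphisms to pullbacks, since these are homotopy pushouts of presheaves. For finite $X$ the limit is finite, so it commutes with inverse image functors.

We use the same notation, with ordinary limits, for a diagram $G$ in a model category. Such a diagram is \textbf{Reedy fibrant} if each $G(i)\to G(\partial[i])$ is a fibration. In that case $G$ carries monomorphisms to fibrations, and $G(X)$ computes the homotopy limit. Since Reedy cofibrations on $\Ical\op$ are levelwise, \cite[4.2.4.4]{HTT} gives the following.

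\begin{fact}
\label{fact:rectify}
Every diagram $\Ical\op\to\Eh$ is presented by a Reedy fibrant diagram $G$ of simplicial objects of $\Ecal$. For any $N:\Ical\op\to\Ecal$, the space of transformations from $N$ to the given diagram is presented, naturally in $N$, by the simplicial set $n\mapsto\Hom(N,G_n)$.
\end{fact}

\section{Resolutions}
\label{sec:res}

\begin{dfn}
A \textbf{resolution} of an $\infty$-topos $\Ycal$ is a topos $\Bcal$ with a geometric morphism $q:\Bh\to\Ycal$ such that:
\begin{enumerate}
\item[(R1)] for every topos $\Ecal$, the functor $q\circ-:\Geom(\Ecal,\Bcal)\to\Geom(\Eh,\Ycal)$ exhibits its codomain as the localization of its domain at the morphisms which it inverts;
\item[(R2)] $\Gamma(\Ycal,y)\to\Gamma(\Bh,q^*y)$ is an equivalence whenever $y$ is a limit of truncated objects.
\end{enumerate}
\end{dfn}

The localization is that of $\infty$-categories, formed in a larger universe. Note that (R2) makes $q$ a weak homotopy equivalence.

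\subsection{Cell systems}

Throughout this section $\Ycal$ is a hypercomplete $\infty$-topos. We fix a set $\Dcal$ of \textbf{generators}, meaning that every object of $\Ycal$ is covered by morphisms from members of $\Dcal$.

\begin{dfn}
A \textbf{cell system} is a signature $\Ical$ with a diagram $F:\Ical\op\to\Ycal$ having the following property. For every finite complex $L$, every $d\in\Dcal$ and every $t:d\to F(L)$, there is an object $i$ with $\partial[i]\cong L$ and $F(i)\simeq d$ over $F(L)$. We say that $i$ \textbf{realizes} $t$.
\end{dfn}

\begin{lemma}
\label{lem:exists}
Cell systems exist.
\end{lemma}
\begin{proof}
Present $\Ycal$ by a combinatorial simplicial model category \cite[A.3.7.6]{HTT}, and choose cofibrant representatives of the generators. We construct signatures $\emptyset=\Ical_{-1}\subseteq\Ical_0\subseteq\cdots$ carrying a Reedy fibrant diagram $F$. For each finite complex $L$ over $\Ical_n$ (up to isomorphism), each $d\in\Dcal$ and each map $t:d\to F(L)$, adjoin an object $i$ of degree $n+1$. Put $\Hom(j,i)=L(j)$ for $j$ in $\Ical_n$, and add no other non-identity morphisms, so that $\partial[i]=L$. Define $F(i)$ by factoring $t$ as a weak equivalence followed by a fibration $F(i)\to F(L)$.

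Let $\Ical$ be the union. Every finite complex $L$ is defined over some $\Ical_n$. As $F(L)$ is fibrant, every morphism $d\to F(L)$ of $\Ycal$ is represented by one of the maps $t$.
\end{proof}

Fix a cell system. Call a family of monomorphisms $L\to L_k$ in $\Ccal$ a \textbf{$J$-cover} if the morphisms $F(L_k)\to F(L)$ cover $F(L)$. These families contain the isomorphisms and are closed under composition. They are stable under pushout, because $F$ carries pushouts along monomorphisms to pullbacks. So they form a pretopology on $\Ccal\op$, and we put
\[\Bcal_F:=\Sh(\Ccal\op,J).\]
A geometric morphism $\Ecal\to\Bcal_F$ amounts to a diagram $N:\Ical\op\to\Ecal$ whose extension to $\Ccal\op$ sends $J$-covers to jointly epimorphic families. We call such an $N$ a \textbf{model}, and write $f_N$ for its geometric morphism.

\subsection{The comparison morphism}

For $y\in\Ycal$, let $P_y$ be the presheaf of spaces on $\Ccal\op$ given by $P_y(L)=\Map(F(L),y)$.

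\begin{prop}
\label{prop:q}
There is a geometric morphism $q:\Bh_F\to\Ycal$ such that $q^*y$ is the hypersheafification of $P_y$. It satisfies {\rm(R2)}.
\end{prop}
\begin{proof}
Choose a small full subcategory $\Ycal_0$, containing $\Dcal$ and the $F(L)$, such that the restricted Yoneda embedding of $\Ycal$ into presheaves on $\Ycal_0$ is fully faithful with a left exact left adjoint $\lambda$. The $\kappa$-compact objects will do for suitable large $\kappa$ \cite[proof of 6.1.5.3]{HTT}. Let $\Phi$ send a presheaf on $\Ycal_0$ to the hypersheafification of its restriction along $F$. This functor is left exact and preserves colimits.

Suppose that $u:X\to X'$ is a map of presheaves and that $\lambda u$ is a cover. Take $s\in X'(F(L))$. The morphisms from objects of $\Ycal_0$ to $F(L)$ along which $s$ lifts to $X$ cover $F(L)$. Hence so do those whose domain lies in $\Dcal$. Realizing the latter, we obtain a $J$-cover of $L$ on which $s$ lifts. Thus $\Phi u$ is a cover.

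If $\lambda u$ is an equivalence, this applies to $u$ and to all of its iterated diagonals, so $\Phi u$ is an equivalence by Fact \ref{fact:basic}(b). Therefore $\Phi\simeq q^*\lambda$ for a left exact, colimit-preserving functor $q^*$, which has the stated description.

The \v{C}ech nerve of a $J$-cover is formed by pushouts along monomorphisms, so $F$ carries it to the \v{C}ech nerve of a covering family in $\Ycal$. Hence $P_y$ is a sheaf. If $y$ is a limit of truncated objects, then $P_y$ is a limit of truncated sheaves, and so is a hypersheaf. Its space of global sections is $P_y(\emptyset)=\Gamma(\Ycal,y)$.
\end{proof}

Let $N$ be a model in $\Ecal$. Writing $P_y$ as a colimit of representables, we find that $(qf_N)^*y$ is the colimit of the $N(L)$ over all morphisms $F(L)\to y$. In other words, $(qf_N)^*$ is the left Kan extension of $N$ along $F:\Ccal\op\to\Ycal$. For any $\alpha:\Eh\to\Ycal$, the functor $\alpha^*F$ on $\Ccal\op$ is right Kan extended from $\Ical\op$. Together these give an equivalence, natural in $N$,
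\begin{equation}
\label{eq:maps}
\Map(qf_N,\alpha)\simeq\Nat(N,\alpha^*F),
\end{equation}
where the transformations on the right are between diagrams on $\Ical\op$.

\subsection{Lifting geometric morphisms}

\begin{lemma}
\label{lem:lift}
Let $\alpha:\Eh\to\Ycal$ be a geometric morphism, let $N:\Ical\op\to\Ecal$ be a diagram, and let $\iota:N\to\alpha^*F$ be a transformation. Suppose that
\begin{equation}
\label{eq:gap}
N(L')\longrightarrow N(L)\times_{\alpha^*F(L)}\alpha^*F(L')
\end{equation}
is a cover whenever $L\to L'$ is one of the inclusions $\partial[i]\to[i]$. Then $N$ is a model, and the morphism $qf_N\to\alpha$ corresponding to $\iota$ is an equivalence.
\end{lemma}
\begin{proof}
Attaching one cell at a time, we see that \eqref{eq:gap} is a cover for every monomorphism of finite complexes. Since $\alpha^*$ preserves covering families, $N$ is a model.

Write $\Phi=(qf_N)^*$, and let $\eta:\Phi\to\alpha^*$ be the transformation in question. We claim that for every morphism $y\to y'$, the induced map
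\[g:\Phi y\longrightarrow\Phi y'\times_{\alpha^*y'}\alpha^*y\]
is a cover. The object $\Phi y'$ is covered by the $N(L)$, indexed by morphisms $F(L)\to y'$. The codomain of $g$ is therefore covered by the objects
\[Z_L=N(L)\times_{\alpha^*F(L)}\alpha^*\bigl(F(L)\times_{y'}y\bigr).\]
Cover $F(L)\times_{y'}y$ by generators, and realize each composite $d\to F(L)$ by an object $i$. By \eqref{eq:gap}, the resulting maps $N(i)\to Z_L$ cover $Z_L$. Their composites into the codomain of $g$ factor through $g$, by way of $N(i)\to\Phi F(i)\to\Phi y$. This proves the claim.

Taking $y'=1$ shows that $\eta_y$ is a cover. Both functors are left exact, so taking $y'=y^{S^n}$ shows that the $(n+1)$st diagonal of $\eta_y$ is a cover. Fact \ref{fact:basic}(b) now applies.
\end{proof}

\begin{thm}
\label{thm:resolution}
For any cell system $F$, the morphism $q:\Bh_F\to\Ycal$ is a resolution. In particular, every hypercomplete $\infty$-topos has a resolution.
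\end{thm}
\begin{proof}
It remains to prove (R1). Let $\mathcal A$ be the category of models in $\Ecal$, and put $Q(N)=qf_N$. We write $h$ for Yoneda embeddings and $Q^*$ for restriction of presheaves along $Q$.

Given $\alpha:\Eh\to\Ycal$, present $\alpha^*F$ by a Reedy fibrant diagram $G$. The inclusion of vertices $G_0\to G$ meets the hypothesis of Lemma \ref{lem:lift}. Indeed, the codomain of \eqref{eq:gap} is then presented by the ordinary pullback $G_0(\partial[i])\times_{G(\partial[i])}G(i)$, whose object of vertices is $G_0(i)$, and a simplicial object is covered by its vertices. The same applies to $G^{\Delta^n}$, which is Reedy fibrant, is equivalent to $G$, and has vertices $G_n$. Thus $G_\bullet$ is a simplicial object of $\mathcal A$. By \eqref{eq:maps} and Fact \ref{fact:rectify},
\begin{equation}
\label{eq:realize}
Q^*h_\alpha\simeq|h_{G_\bullet}|,
\end{equation}
and each $h_{G_n}\to Q^*h_\alpha$ corresponds to an equivalence $Q(G_n)\to\alpha$. In particular $Q$ is essentially surjective, and it inverts all of the structure maps of $G_\bullet$.

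Let $\ell$ be the localization of $\mathcal A$ at the morphisms inverted by $Q$, and write $Q\simeq\overline Q\ell$. The restriction functor $\ell^*$ on presheaves is fully faithful; let $\ell_!$ be its left adjoint. Take a model $N$, and apply the above to $\alpha=Q(N)$. By \eqref{eq:realize}, the canonical map $h_N\to Q^*h_\alpha$ factors through a morphism $N\to G_0$. This morphism is inverted by $Q$, since $Q(N)\to Q(G_0)\to\alpha$ is the identity. Moreover $\ell G_\bullet$ is essentially constant. Hence both maps in
\[h_{\ell N}\longrightarrow h_{\ell G_0}\longrightarrow|h_{\ell G_\bullet}|\simeq\ell_!\ell^*\overline Q{}^*h_\alpha\simeq\overline Q{}^*h_\alpha\]
are equivalences. Their composite is the map $\Map(-,\ell N)\to\Map(\overline Q(-),\overline Q\ell N)$ induced by $\overline Q$. So $\overline Q$ is fully faithful, and is therefore an equivalence.
\end{proof}

\section{Semi-Galois points}
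\label{sec:monoid}

Let $p$ be a point of a hypercomplete $\infty$-topos $\Ycal$. The monoid $\Pi=\pi_0\End(p)$ acts naturally on the sets $\pi_0p^*y$. By a \textbf{pointed object} we mean a pair $(y,z)$ with $z\in\pi_0p^*y$. Morphisms of pointed objects are required to preserve the chosen elements.

\begin{dfn}
The point $p$ is \textbf{semi-Galois} if there is a set $\Pcal$ of pointed objects such that:
\begin{enumerate}
\item[(S1)] a family of morphisms covers whenever $\pi_0p^*$ makes it jointly surjective;
\item[(S2)] every pointed object receives a morphism from a member of $\Pcal$;
\item[(S3)] $\Pi z=\pi_0p^*d$ for every $(d,z)\in\Pcal$;
\item[(S4)] for every morphism $(d',z')\to(d,z)$ between members of $\Pcal$, each element of $\pi_0p^*(d'\times_dd')$ has the form $\mu\rho$, where $\mu\in\Pi$ and $\rho$ is an element of the same set lying over $z$.
\end{enumerate}
\end{dfn}

We fix such data. By (S1) and (S2), the objects occurring in $\Pcal$ form a set of generators. Let $F$ be any cell system for these generators.

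\subsection{The monoid}

Present $p^*F$ by a Reedy fibrant diagram $G$ of simplicial sets, and let $W$ be the complex $G_0$. For any complex $X$, the Kan complex $G(X)$ has vertex set $\Hom(X,W)$, and we write $[\rho]$ for the component of a vertex $\rho$. Since $G(X)$ is a homotopy limit, $\Pi$ acts on $\pi_0G(X)$, naturally in $X$. For finite $L$ we have $G(L)\simeq p^*F(L)$.

Define a complex $V$ and a map $\pi:V\to W$ by induction on degree, setting
\[V(i)=\bigl(\Hom(\partial[i],V)\times_{\Hom(\partial[i],W)}W(i)\bigr)\times\mathbb N.\]
The first coordinate gives the boundary of a cell, and the second gives its image under $\pi$. Attaching cells one at a time gives the following lifting property.
\begin{quote}
(L) Given complexes $X\subseteq X'$, a map $h:X\to V$ and an extension $\rho:X'\to W$ of $\pi h$, there is an extension $h':X'\to V$ of $h$ with $\pi h'=\rho$. There are infinitely many choices at each new cell. In particular, $h'$ can be taken injective if $h$ is injective and $X'$ is finite.
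\end{quote}
The composite $V\to W\to p^*F$ meets the hypothesis of Lemma \ref{lem:lift}, so $V$ is a model in the topos of sets.

Let $M=\End(V)$, with the topology of pointwise convergence on cells. It is a closed submonoid of the monoid of all self-maps of the set of cells, and so is a zero-dimensional Hausdorff topological monoid. It is Polish if $V$ is countable.

\begin{lemma}
\label{lem:extend}
Let $L$ be a finite complex, and let $e,h:L\to V$ be maps with $e$ injective. If $[\pi h]=\mu[\pi e]$ for some $\mu\in\Pi$, then $h=me$ for some $m\in M$.
\end{lemma}
\begin{proof}
The Kan fibration $G(V)\to G(L)$ induced by $e$ sends the component $\mu[\pi]$ to $[\pi h]$. Hence some vertex $\rho:V\to W$ satisfies $\rho e=\pi h$. Now apply (L).
\end{proof}

Call a finite subcomplex $a\subseteq V$ \textbf{principal} if $(F(a),[\pi|_a])$ is equivalent to a member of $\Pcal$. By (S3) and Lemma \ref{lem:extend}, \emph{every map from a principal subcomplex to $V$ extends to an element of $M$}.

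\begin{lemma}
\label{lem:dense}
Every finite subcomplex of $V$ lies in a principal one. Every finite complex has a $J$-cover by principal subcomplexes.
\end{lemma}
\begin{proof}
Let $e:L\to V$ be injective, with $L$ finite. By (S2) there is a morphism $(d,z)\to(F(L),[\pi e])$ from a member of $\Pcal$. Realize it by an object $i$. As $G(i)\to G(L)$ is a Kan fibration, some vertex of the component $z$ lies over $\pi e$. By (L), this vertex lifts to an injective map $[i]\to V$ extending $e$, whose image is principal. This proves the first statement.

By (L) again, every element of $\pi_0p^*F(L)$ has the form $[\pi e]$ with $e$ injective. The monomorphisms $L\to[i]$ obtained from all of these elements form a $J$-cover by (S1).
\end{proof}

\subsection{Continuous actions}

For a transformation monoid, continuity of an action does not by itself give each element a finite support which works for all transformations at once. Di, Li and Liang \cite[\S2]{DLL} obtain such supports from common right multiples. The next proof adapts their argument, and it is the only place where (S4) is used.

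\begin{lemma}
\label{lem:support}
Let $x$ be an element of a continuous $M$-set. There is a principal subcomplex $a$ such that $m_1x=m_2x$ whenever $m_1|_a=m_2|_a$.
\end{lemma}
\begin{proof}
By continuity at the identity and Lemma \ref{lem:dense}, there is a principal $a$ such that every element of $M$ fixing $a$ pointwise fixes $x$. Suppose that $m_1|_a=m_2|_a$. By continuity at $m_1$ and $m_2$, there is a principal $b\supseteq a$ such that $nx=m_kx$ whenever $n|_b=m_k|_b$, for $k=1,2$.

Let $c=b\sqcup_ab$, with inclusions $j_1,j_2$, and let $h:c\to V$ be the map with $hj_k=m_k|_b$. We have $F(c)\simeq F(b)\times_{F(a)}F(b)$. So (S4) gives $[\pi h]=\mu[\rho]$ for some $\mu\in\Pi$ and some $\rho:c\to W$ with $[\rho|_a]=[\pi|_a]$. Since $G(c)\to G(a)$ is a Kan fibration, we may assume that $\rho|_a=\pi|_a$. By (L), $\rho$ lifts to an injective map $e:c\to V$ extending the inclusion of $a$. By Lemma \ref{lem:extend}, there is $w\in M$ with $we=h$.

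As $b$ is principal, there are $g_1,g_2\in M$ with $g_k|_b=ej_k$. They fix $a$ pointwise, so they fix $x$. Also $wg_k|_b=m_k|_b$. Therefore $m_kx=wg_kx=wx$ for both values of $k$.
\end{proof}

\begin{thm}
\label{thm:monoid}
The monoid $M$ is complete, and $\Bcal_F\simeq\Cont(M)$. Hence every hypercomplete $\infty$-topos with a semi-Galois point is resolved by a topos of topological monoid actions.
\end{thm}
\begin{proof}
Let $\Ccal_0\subseteq\Ccal$ be the full subcategory of complexes isomorphic to principal subcomplexes of $V$. By Lemma \ref{lem:dense} and the Comparison Lemma \cite[C2.2.3]{Ele}, $\Bcal_F$ is the topos of sheaves on $\Ccal_0\op$ for the induced topology. Define
\[R:\Ccal_0\op\to\Cont(M),\qquad R(a)=\Hom(a,V).\]
Each $R(a)$ is generated as an $M$-set by the inclusion $e_a:a\to V$.

The functor $R$ is faithful because $e_a$ is injective. To see that it is full, let $\phi:R(a)\to R(b)$ be equivariant. Every element of $M$ fixing $a$ pointwise fixes the map $\phi(e_a):b\to V$. On the other hand, (L) applied to $a\subseteq V$ and $\rho=\pi$ shows that any cell outside $a$ is moved by such an element. So $\phi(e_a)=e_au$ for some $u:b\to a$, and $\phi=R(u)$.

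Given $x$ and $a$ as in Lemma \ref{lem:support}, the rule $m|_a\mapsto mx$ defines an equivariant map from $R(a)$ whose image contains $x$. So the objects $R(a)$ generate $\Cont(M)$.

Since $V$ is a model, $R$ sends covering sieves to jointly surjective families. Conversely, suppose that $R$ makes a sieve on $a$ jointly surjective. Then $e_a$ extends along some member $u:a\to b$ of the sieve, so $u$ is injective. The image of $\pi_0p^*F(b)\to\pi_0p^*F(a)$ is stable under $\Pi$ and contains $[\pi|_a]$. By (S3) and (S1), $u$ is a $J$-cover by itself.

A topos is the category of sheaves on any small full generating subcategory, for the topology of jointly epimorphic sieves \cite[Appendix, \S4]{MLM}. Thus $\Bcal_F\simeq\Cont(M)$.

Finally, Lemma \ref{lem:support} shows that every open left congruence on $M$ contains the relation of agreement on some principal $a$. The quotient by that relation is $R(a)$, and $M$ is the limit of the $R(a)$ as a topological space. So $M$ is complete. The last statement follows from Theorem \ref{thm:resolution}.
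\end{proof}

\subsection{Principal bundles}

Let $T$ be a simplicial monoid, or a topological monoid regarded through its singular complex. Let $\Scal^T$ be the $\infty$-topos of spaces with a $T$-action. Following the usage of \cite{Moe} for discrete monoids, we define a \textbf{principal $T$-bundle} over $\Ecal$ to be a geometric morphism $\Eh\to\Scal^T$.

\begin{thm}
\label{thm:bundles}
For every $T$ there is a complete topological monoid $M$ such that $\Cont(M)$ resolves $\Scal^T$. Thus for every topos $\Ecal$, the $\infty$-category of principal $T$-bundles over $\Ecal$ is a localization of $\Geom(\Ecal,\Cont(M))$, naturally in $\Ecal$. If $T$ is a countable simplicial monoid, $M$ can be taken to be Polish.
\end{thm}
\begin{proof}
As a presheaf $\infty$-topos, $\Scal^T$ is hypercomplete. Let $p^*$ be the forgetful functor, so that $\Pi=\pi_0T$, and let $\Pcal=\{(T,[1])\}$. Conditions (S1) and (S3) are immediate, and (S2) is the Yoneda Lemma. A pointed endomorphism of $(T,[1])$ is homotopic to the identity, so (S4) reduces to (S3). Theorem \ref{thm:monoid} applies.

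If $T$ is countable, carry out Lemma \ref{lem:exists} in the projective model category of simplicial $T$-sets, using the small object argument for the factorizations. By induction, each $\Ical_n$ and each $F(L)$ is countable. Taking $G$ to be the underlying diagram of simplicial sets makes $V$ countable.
\end{proof}

\begin{crly}
\label{crly:cohomology}
For every connected space $X$ there is a complete monoid $M_X$ such that, naturally in the topos $\Ecal$,
\[|\Geom(\Ecal,\Cont(M_X))|\simeq\Gamma(\Ecal,X),\]
where the bars denote the nerve. If $X$ is a countable CW complex, $M_X$ can be taken to be Polish. For connected $X$ and $X'$,
\[|\Geom(\Cont(M_X),\Cont(M_{X'}))|\simeq\Map(X,X').\]
\end{crly}
\begin{proof}
Take $T$ to be a Kan loop group of $X$, countable if $X$ is. Then $\Scal^T\simeq\Scal_{/X}$, and $\Geom(\Eh,\Scal_{/X})$ is the $\infty$-groupoid $\Gamma(\Ecal,X)$ \cite[6.3.5.5]{HTT}. The localization in (R1) therefore inverts every morphism, which gives the first equivalence. Every object of $\Scal_{/X}$ is the limit of its truncations, so (R2) gives $\Gamma(\Cont(M_X),X')\simeq\Gamma(\Scal_{/X},X')\simeq\Map(X,X')$.
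\end{proof}

\begin{xmpl}
For an abelian group $A$ and $n\geq1$, taking $X=K(A,n)$ gives a monoid $M$ with $H^n(\Ecal,A)\cong\pi_0\Geom(\Ecal,\Cont(M))$ for every topos $\Ecal$. Taking $X=BU(n)$ gives a Polish monoid $M$ such that, for a manifold $Z$, the components of $\Geom(\Sh(Z),\Cont(M))$ are the isomorphism classes of complex vector bundles of rank $n$ on $Z$. By contrast, $\Cont(U(n))$ is the topos of sets.
\end{xmpl}

\section{The monoid of a topos}
\label{sec:topos}

\subsection{Paths}

A \textbf{path} in a topos is a geometric morphism into it from $\Sh([0,1])$.

\begin{dfn}
A topos $\Ecal$ with a point $p$ is \textbf{locally path-connected} if it is locally connected and, for every connected object $U$ and all $z,z'\in p^*U$, the points $(p,z)$ and $(p,z')$ of $\Ecal/U$ are isomorphic to the endpoints of a path.
\end{dfn}

\begin{xmpl}
\label{xmpl:paths}
The topos of sheaves on a pointed, locally path-connected space has this property, since its connected \'etale spaces are path-connected.

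For further examples, note that paths can be reversed and concatenated, and that a morphism of points yields a path by way of the Sierpi\'nski space. So it is enough to join the two points by a zigzag of morphisms. This can be done in a presheaf topos and in any $\Cont(M)$. It can also be done in the \'etale topos of a Noetherian scheme. There $U$ is covered by connected Noetherian \'etale schemes, any two of which are linked by a finite chain of overlaps, and within each of them geometric points are linked by specializations \cite[VIII.7]{SGA4}.
\end{xmpl}

\subsection{Iterated coverings}

Let $(\Ecal,p)$ be connected and locally path-connected. By a \textbf{summand} we mean a complemented subobject. The subobjects of $y\in\Eh$ correspond to those of its $0$-truncation $\tau_0y$, so $y$ is a coproduct of connected summands.

Let $\Lcal$ be the smallest full subcategory of $\Eh$ which contains the truncated constant objects and is closed under equivalences, finite limits and summands. Its objects are truncated. They need not be locally constant, since a covering of a covering need not be a covering, but they keep the two properties that we need.

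\begin{lemma}
\label{lem:clopen}
Every morphism between connected objects of $\Lcal$ is a cover.
\end{lemma}
\begin{proof}
Call a morphism \emph{clopen} if, under each of its base changes, images of summands are summands. Call it \emph{tame} if it and all of its iterated diagonals are clopen. Both classes are stable under base change, and clopen morphisms compose. The diagonal of $vu$ is the composite of the diagonal of $u$ with a base change of the diagonal of $v$. By induction on $n$, the $n$th diagonal of any composite of two tame morphisms is therefore clopen, so tame morphisms compose. If $v$ and $vu$ are tame then so is $u$, being the composite of a base change of the diagonal of $v$ with a base change of $vu$.

It follows that the objects $y$ for which $y\to1$ is tame are closed under finite limits, and that all morphisms between them are tame. They are closed under summands, since the inclusion of a summand is tame.

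We check that they include the constant objects. The iterated diagonals of $K_{\Eh}\to1$ are induced by maps of spaces. Being a summand can be tested after pulling back along a cover, and a constant object is covered by its points. So it suffices to consider a projection $K'_{\Eh}\times y\to y$, and we may assume that $y$ is connected. A summand of its domain has the form $K''_{\Eh}\times y$, with $K''$ a union of components of $K'$, and its image is $0$ or $y$.

Thus the image of any morphism of $\Lcal$ is a summand, and the statement follows.
\end{proof}

\begin{lemma}
\label{lem:loops}
For connected $d\in\Lcal$, the automorphisms of the functor $p^*:\Lcal\to\Scal$ act transitively on $\pi_0p^*d$.
\end{lemma}
\begin{proof}
Let $z,z'\in\pi_0p^*d=p^*\tau_0d$. A path between the corresponding points of $\Ecal/\tau_0d$ consists of a path $\gamma$ in $\Ecal$, with both endpoints identified with $p$, and a section of $\gamma^*\tau_0d$ with end values $z$ and $z'$.

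The interval has trivial shape \cite[\S7.1]{HTT}, so the constant sheaf functor on it is fully faithful on truncated spaces. Its essential image is thus closed under finite limits and summands, and so contains $\gamma^*y$ for all $y\in\Lcal$. Evaluation at the two endpoints therefore gives equivalences from the global sections of $\gamma^*y$ to $p^*y$, natural in $y\in\Lcal$. The resulting automorphism of $p^*$ sends $z$ to $z'$.
\end{proof}

\begin{prop}
\label{prop:galois}
There is an essentially small full subcategory $\Lcal_0\subseteq\Lcal$, closed under equivalences, finite limits and summands, with the following property. Let $\Ycal$ consist of the hypersheaves on $\Lcal_0$ for the topology of families which cover in $\Eh$. Then the morphism $r:\Eh\to\Ycal$ induced by the inclusion is a weak homotopy equivalence, and $rp$ is a semi-Galois point, with $\Pcal$ consisting of all connected pointed objects of $\Lcal_0$.
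\end{prop}
\begin{proof}
Each $d\in\Lcal$ is $\kappa$-compact for some regular $\kappa$, and each $n$-truncated space is a $\kappa$-filtered colimit of $n$-truncations of $\kappa$-compact spaces. So there is a \emph{set} of morphisms $d\to K'_{\Eh}$, with $K'$ truncated, such that every morphism from $d$ to a truncated constant object is one of these followed by a map of spaces. Starting from $1$, alternately adjoin the fibres of these morphisms over the points of $K'$, and close under finite limits and summands. After $\omega$ steps we reach a category $\Lcal_0$ such that
\begin{quote}
$(*)$ for $d\in\Lcal_0$ and $K$ truncated, every morphism $d\to K_{\Eh}$ factors through a point of $K$ on each member of some covering family in $\Lcal_0$.
\end{quote}

The morphism $r$ exists by Fact \ref{fact:basic}(a), and $r_*X=\Map(-,X)|_{\Lcal_0}$. In particular, representable presheaves are hypersheaves, so $\Lcal_0$ is a full subcategory of $\Ycal$.

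By $(*)$, the unit $\eta_K:K_\Ycal\to r_*K_{\Eh}$ is a cover for every truncated $K$. Its domain and codomain are left exact in $K$. Hence the fibre of the diagonal of $\eta_K$ over a point $(k,k')$ of $K\times K$ is $\eta_{K''}$, where $K''$ is the space of paths from $k$ to $k'$. By induction on the truncation level of $K$, the diagonal is an equivalence, so $\eta_K$ is a monic cover and hence an equivalence. Taking global sections shows that $r$ is a weak homotopy equivalence.

Every object of $\Ycal$ is covered by connected objects of $\Lcal_0$, which gives (S2). For (S1), consider a family with codomain $y$ which is jointly surjective on $\pi_0(rp)^*$. Let $d\to y$ be a morphism with $d\in\Lcal_0$ connected, and let $S\subseteq d$ be the pullback of the image of the family. The stalk of $S$ is that of $d$, which is non-empty because $d\to1$ is a cover by Lemma \ref{lem:clopen}. So $S$ receives a morphism from some connected $d'\in\Lcal_0$. The composite $d'\to d$ is a cover by the same lemma, whence $S=d$. Thus the family covers $y$.

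By Fact \ref{fact:basic}(a), the automorphisms in Lemma \ref{lem:loops} restrict to automorphisms of the point $rp$, giving (S3). For (S4), let $\sigma\in\pi_0p^*(d'\times_dd')$. Choose an automorphism $\mu$ carrying $z$ to the image of $\sigma$, and take $\rho=\mu^{-1}\sigma$.
\end{proof}

\subsection{Cohomology of a topos as cohomology of a monoid}

\begin{thm}
\label{thm:fundamental}
Let $\Ecal$ be a connected, locally path-connected pointed topos. There are a complete topological monoid $M$ and a weak homotopy equivalence $f:\Ecal\to\Cont(M)$ whose direct image preserves epimorphisms. Consequently,
\[H^n(\Ecal,A)\cong H^n(\Cont(M),f_*A)\]
for every abelian group $A$ in $\Ecal$ and every $n$.
\end{thm}
\begin{proof}
Take $\Lcal_0$, $\Ycal$ and $r$ from Proposition \ref{prop:galois}. We build a cell system for $\Ycal$ by the induction of Lemma \ref{lem:exists}, but we work with simplicial objects of $\Ecal$ and local fibrations. Each $F(i)$ will present a connected object of $\Lcal_0$, and each $F(i)\to F(\partial[i])$ will be a local fibration. Then each $F(L)$ computes the homotopy limit, and so presents an object of $\Lcal_0$.

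For each finite complex $L$ defined so far, choose a set of epimorphisms $U\to F(L)_0$ such that every epimorphism onto $F(L)_0$ is refined by one of them. The coproducts of jointly epimorphic sets of morphisms from a fixed generating set of $\Ecal$ will do. For each such $U$, each connected $d\in\Lcal_0$ and each homotopy class $t:d\to F(L)$, we adjoin an object $i$ with $\partial[i]=L$. To define $F(i)$, first present $t$ by a local fibration $Z\to F(L)$; one may present it by a fibration over a fibrant replacement of $F(L)$ and pull back. Then put
\[F(i)=Z\times_{\cosk_0Z_0}\cosk_0\bigl(Z_0\times_{F(L)_0}U\bigr).\]
The projection $F(i)\to Z$ is a trivial local fibration, being a pullback of the $0$-coskeleton of an epimorphism. So $i$ realizes $t$. Moreover, $F(i)_0\to F(L)_0$ factors through $U$.

The inclusion $\Lcal_0\to\Ycal$ is full and left exact, so $F$ is a cell system in $\Ycal$, and $r^*F$ is the diagram just constructed. By Theorem \ref{thm:monoid}, $\Bcal_F\simeq\Cont(M)$ for a complete monoid $M$. Let $N=F(-)_0$. As in the proof of Theorem \ref{thm:resolution}, the inclusion of vertices $N\to r^*F$ meets the hypothesis of Lemma \ref{lem:lift}. We obtain a morphism $f=f_N:\Ecal\to\Cont(M)$ with $qf\simeq r$. Since $q$ and $r$ are weak homotopy equivalences, so is $f$.

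The direct image is given by $(f_*X)(L)=\Hom(N(L),X)$. Let $X\to X'$ be an epimorphism, and let $s:N(L)\to X'$ be a morphism. The pullback of $X$ along $s$ is refined by one of the chosen $U$. The objects $i$ adjoined for this $U$, as $d$ and $t$ vary, give a $J$-cover of $L$ on which $s$ lifts to $X$. So $f_*$ preserves epimorphisms. It is therefore exact on abelian groups, and the Leray spectral sequence gives the stated isomorphisms.
\end{proof}

The groups $H^n(\Cont(M),-)$ are the derived functors of invariants on discrete continuous $M$-modules. Example \ref{xmpl:paths} thus gives the following.

\begin{crly}
Let $X$ be a connected Noetherian scheme. There are a complete topological monoid $M$ and a geometric morphism $f:X_{\text{\'et}}\to\Cont(M)$ which induces an equivalence of Artin--Mazur homotopy types, and which identifies the \'etale cohomology of every abelian sheaf $A$ with the cohomology of the discrete $M$-module $f_*A$.
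\end{crly}

We end with two examples concerning the form of these results.

\begin{xmpl}
\label{xmpl:groups}
Monoids cannot be replaced by groups. Let $M_0$ be the $2\times2$ rectangular band with an identity adjoined, and let $\Ecal$ be its topos of actions. The classifying space of $M_0$ is a $2$-sphere \cite{Fie}, so $H^2(\Ecal,\Zbb)\cong\Zbb$.

Let $H$ be a topological group, and let $f:\Ecal\to\Cont(H)$ be any geometric morphism. Every object of $\Cont(H)$ has a complemented diagonal, and hence so does its inverse image. So the elements of $M_0$ act injectively on that inverse image. Being idempotent, they act trivially. Thus $f$ factors through the topos of sets, and it induces the zero map on $H^2(-,\Zbb)$. Consequently no group satisfies Theorem \ref{thm:fundamental} for this $\Ecal$, and no group satisfies Corollary \ref{crly:cohomology} for $X=K(\Zbb,2)$.
\end{xmpl}

\begin{xmpl}
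Connectedness alone is not enough for Theorem \ref{thm:fundamental}. The group $H^1(\Cont(M),\Zbb)$ consists of the continuous homomorphisms $M\to\Zbb$, so none of its non-zero elements is divisible by every power of $2$. The dyadic solenoid is connected, but its first cohomology group is $\Zbb[1/2]$.

Nor can $M$ be taken to be discrete. For discrete $M$, the functor $A\mapsto H^1(\Cont(M),A)=\Hom(M,A)$ preserves products of abelian groups. For the \'etale topos of a finite field, $H^1(-,A)$ is the torsion subgroup of $A$, and this does not preserve the product $\prod_n\Zbb/n\Zbb$.
\end{xmpl}

\section{Conclusion}

Passing from groups to monoids lets Galois theory classify bundles in every degree while keeping a single fibre functor with values in sets. Two questions remain open here. First, a semi-Galois point is sufficient for a resolution by monoid actions, but we have not characterized all of the $\infty$-toposes which have such a resolution. Second, we have not given the description of geometric morphisms by topological biactions asked for in \cite[\S5.4]{Rog}. Corollary \ref{crly:cohomology} indicates the scale of that problem: already for Polish monoids, the categories of such morphisms realize all mapping spaces between connected countable CW complexes.

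\begin{thebibliography}{SGA4}
\bibitem[BK]{BK} C.~Barwick and D.~M.~Kan. Relative categories: another model for the homotopy theory of homotopy theories. \emph{Indag. Math.} 23 (2012), 42--68.
\bibitem[Bek]{Bek} T.~Beke. Simplicial torsors. \emph{Theory Appl. Categ.} 9 (2001), 43--60.
\bibitem[Car]{Car} O.~Caramello. Topological Galois theory. \emph{Adv. Math.} 291 (2016), 646--695.
\bibitem[CC]{CC} I.~Carcac\'ia-Campos. One monoid to realize them all: a master monoid for homotopy types. arXiv:2611.32655.
\bibitem[DLL]{DLL} Z.~Di, L.~Li and L.~Liang. Continuous representations of topological monoids via reconstruction. arXiv:2611.16436.
\bibitem[Fie]{Fie} Z.~Fiedorowicz. A counterexample to a group completion conjecture of J.~C.~Moore. \emph{Algebr. Geom. Topol.} 2 (2002), 33--35.
\bibitem[Hoy]{Hoy} M.~Hoyois. Higher Galois theory. \emph{J. Pure Appl. Algebra} 222 (2018), 1859--1877.
\bibitem[Jar1]{Coc} J.~F.~Jardine. Cocycle categories. arXiv:math/0605198.
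\bibitem[Jar2]{Jar} J.~F.~Jardine. \emph{Local Homotopy Theory}. Springer, 2015.
\bibitem[Joh]{Ele} P.~T.~Johnstone. \emph{Sketches of an Elephant}. Oxford University Press, 2002.
\bibitem[JM]{JM} A.~Joyal and I.~Moerdijk. Toposes are cohomologically equivalent to spaces. \emph{Amer. J. Math.} 112 (1990), 87--95.
\bibitem[JW]{JW} A.~Joyal and G.~Wraith. Eilenberg--Mac\,Lane toposes and cohomology. \emph{Contemp. Math.} 30 (1984), 117--131.
\bibitem[Lur]{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem[MLM]{MLM} S.~Mac\,Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem[Mak]{Mak} M.~Makkai. First order logic with dependent sorts, with applications to category theory. Preprint, 1995.
\bibitem[McD]{McD} D.~McDuff. On the classifying spaces of discrete monoids. \emph{Topology} 18 (1979), 313--320.
\bibitem[Moe]{Moe} I.~Moerdijk. \emph{Classifying Spaces and Classifying Topoi}. Lecture Notes in Math. 1616, Springer, 1995.
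\bibitem[Rog]{Rog} M.~Rogers. \emph{Toposes of Monoid Actions}. PhD thesis, Universit\`a degli Studi dell'Insubria, 2021. arXiv:2112.10198.
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier. \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 2. Lecture Notes in Math. 270, Springer, 1972.
\end{thebibliography}

\end{document}
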